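\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{remark}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\numberwithin{equation}{section}
\newcommand{\BR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\BP}{\mathbb P}
\newcommand{\rL}{\mathrm L}
\newcommand{\rH}{\mathrm H}
\newcommand{\rI}{\mathrm I}
\newcommand{\CE}{\mathcal E}
\newcommand{\CL}{\mathcal L}
\newcommand{\CT}{\mathcal T}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Periodic $\rL_p$ estimates for boundary motions of large amplitude:\\
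Applications to the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Stokes equations are studied in domains whose boundary moves with
arbitrarily large amplitude. Estimates of maximal regularity type are derived
on the whole time axis, with constants that do not depend on a period. For
small forces and boundary data, they yield time-periodic strong solutions to
the Navier-Stokes equations in a bounded domain and in the exterior of a
three-dimensional body that deforms, rotates and travels. In the exterior case,
the velocity and its gradient are bounded pointwise by parabolic potentials of
the path of the body. For periodic motions this gives the decay of the Oseen
fundamental solution.
\end{abstract}

\section{Introduction}

A body that repeats a motion in a viscous liquid is expected to drive a flow
that repeats itself as well. With the viscosity scaled to $1$, such a flow is
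governed by
\begin{equation}\label{NS}
\pd_tu+u\cdot\nabla u-\Delta u+\nabla\fp=f,\quad \dv u=0\quad\text{in }\Omega_t,
\qquad u|_{\Gamma_t}=h|_{\Gamma_t}\qquad(t\in\BR),
\end{equation}
where the domain $\Omega_t$ with boundary $\Gamma_t$, the force $f$ and the
boundary velocity $h$ are prescribed. \textsc{Eiter}, \textsc{Kyed} and
\textsc{Shibata} \cite{EKS} derived periodic $\rL_p$ estimates from
$\mathcal R$-bounds and used them to solve \eqref{NS} for small data in two
situations. In \cite[Theorem 4.1]{EKS}, $\Omega_t$ is a small perturbation of a
fixed bounded domain. In \cite[Theorem 5.1]{EKS}, it is the exterior of a body
at rest in $\BR^3$, and $u$ and $\nabla u$ decay like $|x|^{-1}$ and $|x|^{-2}$
in the $\rL_p$ mean over a period.

In this article we extend both theorems to motions of arbitrary amplitude. The
main result is Theorem \ref{thm:main} on the exterior problem. The body may
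change its shape and volume, rotate about a varying axis, and follow any
Lipschitz path $\xi(t)$. For data of small size $\delta$ we construct a strong
solution with
\begin{equation}\label{intro:decay}
|\nabla^ju(x,t)|\le C\delta\int_0^\infty
\frac{\mathrm ds}{\bigl(1+s+|x-\xi(t-s)|^2\bigr)^{(3+j)/2}}\qquad(j=0,1)
\end{equation}
away from the body. The constant $C$ and the admissible size of the data depend
on the motion only through bounds on time intervals of length one. If the motion
and the data are periodic, then so is the solution. For a bounded path,
\eqref{intro:decay} gives the rates $|x|^{-1}$ and $|x|^{-2}$ uniformly in time.
For a path with constant mean velocity it gives the Oseen wake, and in general
it describes a wake that bends along the path. In particular, every smooth
periodic change of shape, however large, generates a periodic flow with no-slip
boundary conditions if it is performed slowly enough.

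Earlier work on \eqref{NS} follows three main lines. The first is the energy
method. It produces periodic weak solutions, as was shown by \textsc{Morimoto}
\cite{Mo} and by \textsc{Miyakawa} and \textsc{Teramoto} \cite{MT} in bounded
moving domains, by \textsc{Salvi} \cite{Sal} in exterior ones, and by
\textsc{Galdi} and \textsc{Silvestre} \cite{GSi} for a rigid body. Strong $\rL_2$
solutions in bounded domains are due to \textsc{Teramoto} \cite{Te}. In exterior
domains this method gives little information on spatial decay.

The second line treats the moving domain as a perturbation of a fixed one, for
which the periodic exterior problem is well understood; see \cite{Ya,GSo,KMT}.
For the initial-value problem we refer to \cite{Saal,FKW}, and for periodic
solutions in bounded domains to \cite{FKTW,EKS}. The results closest to ours are
those of \textsc{Eiter} and \textsc{Shibata} \cite{ES} and of \textsc{Farwig} and
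\textsc{Tsuda} \cite{FT}. In \cite{ES}, the exterior result of \cite{EKS} is
extended to a translating body with oscillating boundary. In \cite{FT}, all
dimensions $N\ge3$ are treated, with volume-preserving transformations that need
not be localized near the body. Both articles require the deformation to be
small. Moreover, for mean speed $\kappa\neq0$, the pointwise result
\cite[Theorem 4.2]{ES} has a wake factor with exponent $\theta<1/4$ and requires
data of size $O(|\kappa|^{2\theta})$. We remove the smallness of the deformation,
and we obtain the exponent $1$ with a threshold that does not degenerate as
$\kappa\to0$. For $\kappa\ne0$ we ask more decay of the force than \cite{ES} does.

The third line concerns rigid bodies and uses a frame attached to the body.
\textsc{Galdi} obtained periodic flows with wake decay when translation or
rotation is absent, or when both have the same fixed direction; see \cite{Ga22}
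and the references there. \textsc{Hishida} \cite{Hi22} solved the problem in weak
$\rL_3$ for all small rigid velocities, and proved pointwise decay under an
additional condition on the motion. If there is a net drift, this condition
requires the angular velocity to be parallel to the drift at all times.
Corollary \ref{cor:noslip} needs no condition of this kind.

When the amplitude is large, the Fourier modes in time are strongly coupled, and
in an exterior domain there is no exponential decay to compensate for this. We
therefore argue differently. A representation formula without pressure expresses
the far field through the history of the flow near the body. After the
contribution of the past up to some time has been subtracted, the flow has finite
energy. We average the resulting energy inequality over the choice of this time.
On an interval of length $\ell$ the past then costs only a factor $\log\ell$
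against a gain of $\ell$, which closes the linear estimate. Combining the energy
inequality with a cut-off whole-space flow is an idea that \textsc{Hishida}
\cite{Hi18} used for large rigid motions. For the nonlinear term, we show that
the weights in \eqref{intro:decay} are reproduced by the quadratic iteration.
Pointwise majorants of this type go back to \textsc{Kalton} and \textsc{Verbitsky}
\cite{KV} and, for the Navier-Stokes equations in the whole space, to
\textsc{Lemari\'e-Rieusset} \cite{LR}. The force and the boundary velocity still
have to be small in our nonlinear results, and we treat exterior domains only in
dimension three.

Section \ref{sec:pre} contains the notation and the known results that we use.
Section \ref{sec:local} provides estimates that are local in time. They are
applied to bounded domains in Section \ref{sec:bdd} and to exterior domains in
Section \ref{sec:ext}.

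\section{Notation and preliminaries}\label{sec:pre}

\subsection{General notation}

Throughout, $\Omega\subset\BR^N$ is a domain with $C^2$ boundary $\Gamma$. It is
either bounded, with $N\ge2$, or exterior, with $N=3$. We fix
\[
2<p<\infty,\qquad N<q<\infty,\qquad M\ge1 .
\]
Unless stated otherwise, constants $c,C>0$ depend only on $\Omega,p,q,M$.
Lebesgue and Sobolev spaces are denoted by $\rL_r$ and $\rH^k_r$, the conjugate
exponent by $r'$, and the integral of $v\cdot w$ over space by $(v,w)$. Tensors
carry the Euclidean norm, and suprema are essential suprema. We write $B_R(x)$
for open balls, $B_R=B_R(0)$, and $\langle x\rangle=(1+|x|^2)^{1/2}$.

\subsection{Moving domains and time-periodic framework}

\begin{dfn}\label{def:motion}
A \emph{motion of size $M$} consists of domains $\Omega_t$ and points
$\xi(t)\in\BR^N$, $t\in\BR$, such that $|\xi(t)-\xi(s)|\le M|t-s|$,
$\Gamma_t:=\pd\Omega_t\subset B_M(\xi(t))$, and the following holds. For each
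$\tau\in\BR$ there are diffeomorphisms $\Phi_t$ of $\BR^N$, $t\in[\tau,\tau+1]$,
with $\Phi_t(\Omega)=\Omega_t$, $\Phi_t(y)=y+\xi(t)$ for $|y|\ge M$, and
\[
\|\Phi_t-\id-\xi(t)\|_{\rH^3_\infty}+\|(\nabla\Phi_t)^{-1}\|_{\rL_\infty}\le M,
\qquad \|\Phi_t-\Phi_s\|_{\rH^1_\infty}\le M|t-s| .
\]
We set $d=d(x,t)=|x-\xi(t)|$.
\end{dfn}

In \cite{EKS,ES} the displacement is assumed to be small in $\rH^3_\infty$, and
its time derivative in $\rH^1_\infty$. Here they are merely bounded.

For $T\le\infty$, the spaces $\CL_T$ and $\CE_T$ of fields on
$\{(x,t)\mid x\in\Omega_t,\ t<T\}$ are defined by the norms
\[
\|f\|_{\CL_T}=\sup_{\tau<T}\Bigl(\int_{\tau-1}^\tau
\|f(t)\|_{\rL_q(\Omega_t)}^p\dd t\Bigr)^{1/p},\qquad
\|u\|_{\CE_T}=\|\pd_tu\|_{\CL_T}+\sum_{j=0}^2\|\nabla^ju\|_{\CL_T}.
\]
We omit $T$ if $T=\infty$, and we write $\CL(\BR^3)$, $\CE(\BR^3)$ if $\Omega_t$ is
replaced with $\BR^3$. On a unit interval $I$, composition with $\Phi_t$ turns these
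norms into those of $\rL_p(I,\rL_q(\Omega))$ and
$\rH^1_p(I,\rL_q(\Omega))\cap\rL_p(I,\rH^2_q(\Omega))$, up to constants. The
latter space embeds into $C(\bar I,\mathrm B^{2-2/p}_{q,p}(\Omega))$. Since $p>2$
and $q>N$, it follows that
\begin{equation}\label{emb}
\sup_{t<T}\bigl(\|u(t)\|_{\rH^1_q(\Omega_t)}+\|u(t)\|_{\rL_\infty(\Omega_t)}\bigr)
\le C\|u\|_{\CE_T}.
\end{equation}
A field $u\in\CE_T$ that vanishes on $\Gamma_t$ is always extended by zero. By the
same change of variables, the extension belongs to
$\rH^1_p(I,\rL_q(\BR^N))\cap\rL_p(I,\rH^1_q(\BR^N))$. When we call $u\in\CE_T$ a
solution, we mean that the equations hold with a pressure such that
$\nabla\fp\in\CL_T$. Uniqueness refers to $u$ and $\nabla\fp$.

Let $\CT>0$, $O\in\mathrm{SO}(N)$ and $a\in\BR^N$. A motion and a vector field $u$
are called \emph{periodic} (with respect to $\CT,O,a$) if
\begin{equation}\label{per}
\Omega_{t+\CT}=O\Omega_t+a,\qquad \xi(t+\CT)=O\xi(t)+a,\qquad
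u(Ox+a,t+\CT)=Ou(x,t).
\end{equation}
For $O=\rI$ and $a=0$ this is the usual notion, and the periodic elements of $\CL$
and $\CE$ form the spaces used in \cite{EKS}. In general, the body may be displaced
and turned after each cycle.

\subsection{Maximal regularity, the Oseen tensor and solenoidal cut-offs}

The following classical theorem follows, for example, from the $\mathcal R$-bounds
in \cite[Theorem 4.2]{EKS} and the theorem of \textsc{Weis} \cite{We}; see also
\cite{So64,GiSo}.

\begin{thm}\label{thm:fixed}
Let $D$ be a bounded or exterior $C^2$ domain and $I=(0,\delta)$, $\delta\le1$. For
$f\in\rL_p(I,\rL_q(D))$, the problem $\pd_tw-\Delta w+\nabla\pi=f$, $\dv w=0$,
$w|_{\pd D}=0$, $w(0)=0$ has a unique solution with
$\pd_tw,w,\nabla w,\nabla^2w,\nabla\pi\in\rL_p(I,\rL_q(D))$. The norms of these
functions are at most $C_D\|f\|_{\rL_p(I,\rL_q(D))}$, where $C_D$ is independent
of $\delta$.
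\end{thm}

The analogous statement holds for the heat equation in $\BR^3$. The remaining
tools concern $N=3$. Let $\BP$ be the Helmholtz projection in $\BR^3$ and let
$K(\cdot,s)$ be the kernel of $\e^{s\Delta}\BP$, the Oseen tensor. It is symmetric
and even, and its columns $K_i$ are solenoidal solutions of the heat equation. It
is smooth on $(\BR^3\times[0,\infty))\setminus\{(0,0)\}$, with
$K(x,0)=\nabla^2(4\pi|x|)^{-1}$, and by \cite{So64}
\begin{equation}\label{oseen}
|\pd_s^l\nabla^kK(x,s)|\le C_{k,l}\,(s+|x|^2)^{-(3+k+2l)/2}.
\end{equation}

Fix a radial function $\chi_0\in C_0^\infty(B_{2M})$, $0\le\chi_0\le1$, that equals
$1$ near $\overline{B_M}$, and set $\chi(x,t)=\chi_0(x-\xi(t))$. Let $\BB$ be the
Bogovski\u\i{} operator of the annulus $\{M<|x|<2M\}$, translated by $\xi(t)$. For
all $k\ge0$ and $1<r<\infty$ it maps functions $g\in\rH^k_{r,0}$ with mean zero
boundedly into $\rH^{k+1}_{r,0}$, and $\dv\BB[g]=g$; see \cite[Section III.3]{Ga}.
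For a field $\psi$ that is solenoidal in $B_{2M}(\xi(t))$ we set
\[
\Pi\psi=\Pi_t\psi=\chi\psi-\BB[\nabla\chi\cdot\psi].
\]
Then $\Pi\psi$ is solenoidal in $\BR^3$, equals $\psi$ for $d<M$, and vanishes for
$d>2M$. Moreover,
\begin{equation}\label{Pi}
\begin{aligned}
\|\Pi\psi\|_{\rH^k_r(\BR^3)}&\le C_{k,r}\|\psi\|_{\rH^k_r(B_{2M}(\xi(t)))},\\
\pd_t(\Pi\psi)&=\Pi\pd_t\psi+\Pi(\xi'\cdot\nabla\psi)-\xi'\cdot\nabla\Pi\psi .
\end{aligned}
\end{equation}

\section{Local maximal $\rL_p$ regularity in moving domains}\label{sec:local}

For a motion of size $M$ we consider the Stokes problem
\begin{equation}\label{St}
\pd_tu-\Delta u+\nabla\fp=f,\quad \dv u=0\quad\text{in }\Omega_t,
\qquad u|_{\Gamma_t}=h|_{\Gamma_t}.
\end{equation}
In this section $h=0$. Local solvability is essentially known, \textit{cf.}\
\cite{IW,Saal}. We give a proof because we need constants that are uniform in time
and in the motion.

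\begin{thm}\label{thm:local}
\textup{(1)} Every solution $u\in\CE_T$ to \eqref{St} with $h=0$ satisfies
\begin{equation}\label{est:local}
\|u\|_{\CE_T}\le C\bigl(\|f\|_{\CL_T}+\|u\|_{\CL_T}\bigr).
\end{equation}
\textup{(2)} If $f\in\CL$ vanishes for $t<t_0$, then \eqref{St} with $h=0$ has a
solution that vanishes for $t<t_0$ and belongs to $\CE_T$ for all $T<\infty$.
\end{thm}

\begin{proof}
We claim that there is $\delta_0=\delta_0(\Omega,p,q,M)\in(0,1]$ such that the
conclusion of Theorem \ref{thm:fixed} holds in the moving domain on every interval
$I=(\tau,\tau+\delta)$ with $\delta\le\delta_0$, with a uniform constant $C$.

Let $\mathcal D$ be the set of diffeomorphisms $\Psi$ of $\BR^N$ with $\Psi=\id$
outside $B_M$ and
$\|\Psi-\id\|_{\rH^3_\infty}+\|(\nabla\Psi)^{-1}\|_{\rL_\infty}\le M$. It is compact
in $C^1$ by the Arzel\`a-Ascoli theorem, and it contains $\Phi_\tau-\xi(\tau)$.
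Suppose that $\Psi\in\mathcal D$ and
$\|\nabla\Phi_\tau-\nabla\Psi\|_{\rL_\infty}<\eta$. Then $X_t=\Phi_t\circ\Psi^{-1}$
maps the $C^2$ domain $D=\Psi(\Omega)$ onto $\Omega_t$, and for $t\in I$
\[
|\nabla X_t-\rI|\le C(\eta+\delta),\qquad
\|\nabla X_t\|_{\rH^2_\infty}+\|(\nabla X_t)^{-1}\|_{\rL_\infty}
+\|\pd_tX_t\|_{\rH^1_\infty}\le C.
\]
Set $A=(\det\nabla X)^{-1}\nabla X$ and $G=(\nabla X)^{-\top}$, and define $w,\pi$
by $u\circ X=Aw$ and $\fp\circ X=\pi$. By the Piola identity, $\dv u=0$ if and only
if $\dv w=0$. Under composition with $X$, the operator $\nabla$ becomes $G\nabla$
and $\pd_t$ becomes $\pd_t-\pd_tX\cdot G\nabla$. After multiplication by $A^{-1}$,
the momentum equation therefore reads
\[
\pd_tw-\Delta w+\nabla\pi=A^{-1}f\circ X+\mathcal S(w,\pi)\quad\text{in }D\times I,
\]
where $\mathcal S$ is linear and
\[
|\mathcal S(w,\pi)|\le C(\eta+\delta)\bigl(|\nabla^2w|+|\nabla\pi|\bigr)
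+C\bigl(|\nabla w|+|w|\bigr).
\]
If $w(\tau)=0$, then $\|w\|_{\rL_p(I,\rL_q)}\le\delta\|\pd_tw\|_{\rL_p(I,\rL_q)}$.
By interpolation, $\mathcal S$ thus has norm at most $C_D(\eta+\delta^{1/2})$ as an
operator from the solution class of Theorem \ref{thm:fixed} to $\rL_p(I,\rL_q(D))$.
A Neumann series gives unique solvability and the estimate, provided that
$\eta\le\eta_\Psi$ and $\delta\le\delta_\Psi$ with suitable
$\eta_\Psi,\delta_\Psi>0$. Finitely many of the $\eta_\Psi$-neighborhoods cover
$\mathcal D$, and the claim follows.

For (1), take a smooth function $\vartheta(t)$ with $\vartheta(\tau)=0$ and
$\vartheta=1$ for $t\ge\tau+\delta_0/2$. We apply the claim to $\vartheta u$, which
has the force $\vartheta f+\vartheta'u$, and take the supremum over
$\tau<T-\delta_0$.

For (2), suppose that $u$ has been constructed for $t<t_1$, starting with $u=0$ and
$t_1=t_0$. Let $\vartheta=0$ for $t\le t_1-\delta_0/2$ and $\vartheta=1$ for
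$t\ge t_1-\delta_0/4$. Let $v$ be the solution on $(t_1-\delta_0/2,t_1+\delta_0/2)$
with force $\vartheta f+\vartheta'u$ and zero initial value. By uniqueness,
$v=\vartheta u$ for $t<t_1$, so $(1-\vartheta)u+v$ extends $u$ up to
$t_1+\delta_0/2$. Iteration completes the proof.
\end{proof}

It remains to remove the last term in \eqref{est:local}. We shall use the following
three lemmas.

\begin{lem}\label{lem:ehrling}
For $\eta>0$ and all $u\in\CE_T$ vanishing on $\Gamma_t$,
\[
\|1_{\{d<3M\}}u\|_{\CL_T}\le\eta\|u\|_{\CE_T}+C_\eta\sup_{\tau<T}
\Bigl(\int_{\tau-1}^\tau\|u(t)\|^2_{\rL_2(B_{3M}(\xi(t)))}\dd t\Bigr)^{1/2}.
\]
\end{lem}

\begin{proof}
On a unit interval $I$, the function $u(y+\xi(t),t)$ has norm at most
$C\|u\|_{\CE_T}$ in $\rH^1_p(I,\rL_q(B_{3M}))\cap\rL_p(I,\rH^1_q(B_{3M}))$. By the
Aubin-Lions lemma this space embeds compactly into $\rL_p(I,\rL_q(B_{3M}))$, which
embeds into $\rL_2(B_{3M}\times I)$. Now apply Ehrling's lemma.
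\end{proof}

\begin{lem}\label{lem:energy}
Let $v$ solve \eqref{St} with $h=0$ on a bounded interval $I$, where
$\pd_tv$, $v$, $\nabla v$, $\nabla^2v$, $\nabla\fp$ are of class $\rL_p(I,\rL_q)$. If
also $v\in\rL_\infty(I,\rL_{q'})$, then $\|v\|_{\rL_2}^2$ is absolutely continuous on
$\bar I$ and
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|v\|_{\rL_2}^2+\|\nabla v\|_{\rL_2}^2=(f,v).
\]
\end{lem}

\begin{proof}
The zero extension belongs to $C(\bar I,\rL_2)$ by interpolation, and
$\pd_t|v|^2=2v\cdot\pd_tv\in\rL_1(\BR^N\times I)$. Since $|v||\nabla v|$ is
integrable, a cut-off at infinity gives $-(\Delta v,v)=\|\nabla v\|^2_{\rL_2}$.
Finally, $(\nabla\fp,v)=0$, because a solenoidal field in $\rL_{q'}(\Omega_t)$ with
zero normal trace is an $\rL_{q'}$ limit of solenoidal test functions; see
\cite[Section III.2]{Ga}.
\end{proof}

\begin{lem}\label{lem:exist}
Let $\CL'$ be either $\CL$ or $\{f\in\CL\mid f=0\text{ for }d>2M\}$. Assume that
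\begin{equation}\label{apriori}
\|u\|_{\CE_T}\le C\|f\|_{\CL_T}
\end{equation}
for all $T<\infty$, all $f\in\CL'$ and all solutions $u\in\CE_T$ to \eqref{St} with
$h=0$. Then for each $f\in\CL'$ this problem has a unique solution $u\in\CE$, and
$\|u\|_\CE\le C\|f\|_\CL$.
\end{lem}

\begin{proof}
Uniqueness is clear. By \eqref{apriori}, the solutions from Theorem
\ref{thm:local}\,(2) for the forces $1_{\{t>-n\}}f$ are bounded in $\CE$, and their
pressure gradients are bounded in $\CL$. A subsequence converges weakly on every
bounded time interval. Since the equations are linear and gradient fields form a
closed subspace, the limit is the required solution.
\end{proof}

\section{On the Navier-Stokes equations in a bounded domain with large boundary motion}
\label{sec:bdd}

Let $\Omega\subset\BR^N$ be bounded. The following result removes the smallness of
the deformation from \cite[Theorem 4.1]{EKS}.

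\begin{thm}\label{thm:bdd}
There are $\varepsilon,C>0$, depending only on $\Omega,p,q,M$, with the following
property. For every motion of size $M$, all $f\in\CL$ and all solenoidal $h\in\CE$
with $\delta:=\|f\|_\CL+\|h\|_\CE\le\varepsilon^2$, problem \eqref{NS} has exactly one
solution with $\|u\|_\CE\le\varepsilon$. It satisfies
$\|u\|_\CE+\|\nabla\fp\|_\CL\le C\delta$. If the motion, $f$ and $h|_{\Gamma_t}$ are
periodic, then so is $u$.
\end{thm}

We first treat the linear problem.

\begin{thm}\label{thm:bddlin}
For every motion of size $M$, all $f\in\CL$ and all solenoidal $h\in\CE$, problem
\eqref{St} has a unique solution $u\in\CE$, and
$\|u\|_\CE+\|\nabla\fp\|_\CL\le C(\|f\|_\CL+\|h\|_\CE)$.
\end{thm}

\begin{proof}
Passing to $u-h$, we may assume $h=0$. Let $u\in\CE_T$ be a solution. Since
$\Omega_t\subset B_M(\xi(t))$, Lemma \ref{lem:energy} and Poincar\'e's inequality give
$\frac{\mathrm d}{\mathrm dt}\|u\|_{\rL_2}^2+c\|u\|_{\rL_2}^2\le C\|f\|_{\rL_2}^2$.
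As $\|u(t)\|_{\rL_2}$ is bounded by \eqref{emb}, we obtain
\[
\|u(t)\|_{\rL_2}^2\le C\int_{-\infty}^t\e^{-c(t-s)}\|f(s)\|_{\rL_2}^2\dd s
\le C\|f\|_{\CL_T}^2 .
\]
Together with \eqref{est:local} and Lemma \ref{lem:ehrling} this yields
\eqref{apriori}, so Lemma \ref{lem:exist} applies. The bound for $\nabla\fp$ follows
from the equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bdd}]
By \eqref{emb} we have $\|v\cdot\nabla w\|_\CL\le C\|v\|_\CE\|w\|_\CE$. For solenoidal
$v\in\CE$ let $\Xi(v)$ be the solution to \eqref{St} with force $f-v\cdot\nabla v$.
Theorem \ref{thm:bddlin} gives
\[
\|\Xi(v)\|_\CE\le C(\delta+\|v\|_\CE^2),\qquad
\|\Xi(v)-\Xi(w)\|_\CE\le C(\|v\|_\CE+\|w\|_\CE)\|v-w\|_\CE .
\]
If $4C\varepsilon\le1$, then $\Xi$ is a contraction of the closed ball of radius
$\varepsilon$, and its fixed point satisfies $\|u\|_\CE\le2C\delta$. The equation then
bounds $\nabla\fp$. In the periodic case, $O^\top u(Ox+a,t+\CT)$ solves the same
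problem and has the same norm, so it equals $u$.
\end{proof}

\section{On Navier-Stokes flow around a moving and deforming body}\label{sec:ext}

\subsection{Problem and main results}

Let $\Omega\subset\BR^3$ be an exterior domain. Given a motion of size $M$, we define
\[
\rho=\rho(x,t,s)=\bigl(1+s+|x-\xi(t-s)|^2\bigr)^{1/2},\qquad
W_j(x,t)=\int_0^\infty\rho^{-3-j}\dd s\quad(j=0,1).
\]
For $\xi=0$ we have $W_0=2\langle x\rangle^{-1}$ and $W_1=\langle x\rangle^{-2}$.
Solutions are sought in the Banach space $\CX$ with norm
\[
\|u\|_\CX=\|u\|_\CE+\sup\frac{|u|}{W_0}+\sup_{d\ge3M}\frac{|\nabla u|}{W_1}.
\]
A force is admissible if it generates such a flow in the absence of the body. More
precisely, $\CY$ consists of all $f\in\CL$ for which there are a solenoidal
$U\in\CX(\BR^3)$ and $\nabla P\in\CL(\BR^3)$ such that
\begin{equation}\label{defY}
\pd_tU-\Delta U+\nabla P=f\quad\text{for }d>2M .
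\end{equation}
We set $\|f\|_\CY=\|f\|_\CL+\inf(\|U\|_{\CX(\BR^3)}+\|\nabla P\|_{\CL(\BR^3)})$, where
the infimum runs over all such pairs. Explicit bounds for this norm are given in
Proposition \ref{prop:forces}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $2<p<\infty$, $3<q<\infty$ and $M\ge1$. There are $\varepsilon,C>0$, depending only
on $\Omega,p,q,M$, with the following property. For every motion of size $M$, all
$f\in\CY$ and all solenoidal $h\in\CE$ with
\[
\delta:=\|f\|_\CY+\|h\|_\CE\le\varepsilon^2,
\]
problem \eqref{NS} has exactly one solution with $\|u\|_\CX\le\varepsilon$. It satisfies
\[
\|u\|_\CE+\|\nabla\fp\|_\CL+\sup\frac{|u|}{W_0}+\sup_{d\ge3M}\frac{|\nabla u|}{W_1}
\le C\delta .
\]
If the motion, $f$ and $h|_{\Gamma_t}$ are periodic in the sense of \eqref{per}, then
so is $u$.
\end{thm}

No condition is imposed on the flux of $h$. To describe admissible forces, we write
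\[
[F]_k=\sup_{|x|>M,\ t\in\BR}\langle x\rangle^k|F(x,t)|,\qquad
[F]_{p,k}=\sup_{|x|>M}\langle x\rangle^k\|F(x,\cdot)\|_{\rL_p(0,\CT)} .
\]

\begin{prop}\label{prop:forces}
Let $f\in\CL$.
\begin{enumerate}
\item[\textup{(1)}] If $f=0$ for $d>2M$, then $\|f\|_\CY=\|f\|_\CL$.
\item[\textup{(2)}] We have $\|f\|_\CY\le C\sup(1+d)^4|f|$.
\item[\textup{(3)}] If $\xi=0$ and $f=\dv F$ for $|x|>M$, then
$\|f\|_\CY\le C(\|f\|_\CL+[f]_3+[F]_2)$.
\item[\textup{(4)}] If $\xi=0$ and $f=\dv F$ for $|x|>M$, where $F(x,\cdot)$ is
$\CT$-periodic with mean zero, then
$\|f\|_\CY\le C_\CT(\|f\|_\CL+[f]_{p,2}+[F]_{p,1})$.
\end{enumerate}
\end{prop}

\begin{remark}
The setting of \cite[Theorem 5.1]{EKS} is $\Omega_t=\Omega$ and $\xi=0$, and that of
\cite[Theorem 4.1]{ES} is a small perturbation of it. The stationary and oscillatory
parts of the forces in these theorems are covered by (3) and (4), respectively. We
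have made two hypotheses explicit that are not stated there: $f$ is small in $\CL$,
and the boundary values have a small \emph{solenoidal} extension in $\CE$. Both are
necessary for the existence of a solution with small
$\|u\|_\CE+\|\nabla\fp\|_\CL$, since $u$ itself is such an extension.
\end{remark}

For periodic motions the weights can be computed.

\begin{cor}\label{cor:wake}
In Theorem \ref{thm:main}, let the motion be periodic, and let $\zeta$ be the
orthogonal projection of $a/\CT$ onto $\ker(\rI-O)$. Then
$\beta:=\sup_{s,t}|\xi(t)-\xi(s)-(t-s)\zeta|$ is finite. With $y=x-\xi(t)$ and
$\fs(y)=1+2(|\zeta|\langle y\rangle+\zeta\cdot y)$, we have for $|y|\ge3M$
\[
|u(x,t)|\le\frac{C_\beta\,\delta}{\langle y\rangle\fs(y)},\qquad
|\nabla u(x,t)|\le C_\beta\,\delta\Bigl(\frac1{\langle y\rangle^2\fs(y)}
+\frac{|\zeta|^{1/2}}{(\langle y\rangle\fs(y))^{3/2}}\Bigr).
\]
\end{cor}

Under no-slip conditions the boundary data are determined by the motion. Then only the
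speed has to be small, and not the amplitude.

\begin{cor}\label{cor:noslip}
Let $\Psi_t$ be diffeomorphisms of $\BR^3$ that are smooth in $(y,t)$, $1$-periodic in
$t$, and equal to the identity outside a fixed ball. There are $\kappa_0,M,C>0$,
depending only on $\Omega,\Psi,p,q$, with the following property. Let $\omega\ge0$,
$\xi\colon\BR\to\BR^3$ and $Q\colon\BR\to\mathrm{SO}(3)$ satisfy
\[
\kappa:=\omega+\|\xi'\|_{\rH^1_\infty(\BR)}+\|Q'\|_{\rH^1_\infty(\BR)}\le\kappa_0,
\]
and set $X_t=\xi(t)+Q(t)\Psi_{\omega t}$. Then $\Omega_t=X_t(\Omega)$ is a motion of
size $M$, and \eqref{NS} with $f=0$ and $u\circ X_t=\pd_tX_t$ on $\Gamma$ has a unique
solution with $\|u\|_\CX\le C\kappa$. If $\Psi_{\omega t}$, $Q^\top\xi'$ and $Q^\top Q'$
have a common period, then $u$ is periodic and decays as in Corollary \ref{cor:wake},
with $\delta\le C\kappa$.
\end{cor}

The case $\Psi=\id$, $\omega=0$ is the rigid body considered in \cite{Hi22}. The proof
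of Theorem \ref{thm:main} rests on the following linear result, in which nothing is
assumed to be small.

\begin{thm}\label{thm:lin}
For every motion of size $M$, all $f\in\CY$ and all solenoidal $h\in\CE$, problem
\eqref{St} has a unique solution $u\in\CE$. It belongs to $\CX$, and
\[
\|u\|_\CX+\|\nabla\fp\|_\CL\le C\bigl(\|f\|_\CY+\|h\|_\CE\bigr).
\]
\end{thm}

We study the whole space in Subsection \ref{sub:whole} and forces supported near the
body in Subsection \ref{sub:loc}. The proofs are completed in Subsection
\ref{sub:final}.

\subsection{The Stokes problem in the whole space}\label{sub:whole}

\begin{lem}\label{lem:W}
Let $j\in\{0,1\}$.
\begin{enumerate}
\item[\textup{(1)}] $c(1+d)^{-2-j}\le W_j\le2$, and
$\|W_0(t)\|_{\rL_q}\le\int_0^\infty\|\rho(\cdot,t,s)^{-3}\|_{\rL_q}\dd s\le C$.
\item[\textup{(2)}] $W_j(y,\tau)\le CW_j(x,t)$ if $|x-y|\le1$ and $0\le t-\tau\le1$.
Moreover, $\rho(x,t,s)\le C\rho(x,t,s')$ if $|s-s'|\le1$.
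\item[\textup{(3)}] $W_0\le CW_1^{1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), note that $\rho^2\ge1+s$, that $\rho\le C(1+d)$ for $s\le1+d$, and that
$\|\rho^{-3}\|_{\rL_q(\BR^3)}=C(1+s)^{-3/2+3/(2q)}$ is integrable in $s$ since $q>3$.
The first part of (2) follows by comparing the integrands in
\begin{equation}\label{Walt}
W_j(y,\tau)=\int_{-\infty}^\tau\bigl(1+\tau-\sigma+|y-\xi(\sigma)|^2\bigr)^{-(3+j)/2}
\dd\sigma,
\end{equation}
and the second from the Lipschitz bound for $\xi$. For (3) we use the argument of
\textsc{Hedberg} \cite{He}. For any $R>0$ we have
$\rho^{-3}\le R\rho^{-4}+C(R^2+s)^{-3/2}$, so that $W_0\le RW_1+C/R$. Take
$R=W_1^{-1/2}$.
\end{proof}

\begin{lem}\label{lem:pot}
Let $f\in\CL$ agree with $\tilde f\in\CL(\BR^3)$ for $d>2M$. Suppose that, for some
sequence $s_n\to\infty$, the fields
\[
U^n(t)=\int_0^{s_n}K(s)*\tilde f(t-s)\dd s
\]
converge as distributions to a field $U$ with $|\nabla^jU|\le AW_j$ for $j=0,1$. Then
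$\|f\|_\CY\le C(A+\|f\|_\CL+\|\tilde f\|_{\CL(\BR^3)})$.
\end{lem}

\begin{proof}
We have $\dv U^n=0$ and
$(\pd_t-\Delta)U^n=\BP\tilde f-\e^{s_n\Delta}\BP\tilde f(\cdot-s_n)$. The last term
tends to zero, because $\e^{s\Delta}\colon\rL_q\to\rL_\infty$ has norm
$O(s^{-3/(2q)})$. Thus $(\pd_t-\Delta)U=\BP\tilde f$, and \eqref{defY} holds with
$\nabla P=(\rI-\BP)\tilde f$. By Lemma \ref{lem:W}\,(1), $\|U(t)\|_{\rL_q}\le CA$. After
a cut-off in time, uniqueness and maximal regularity for the heat equation give
$\|U\|_{\CE(\BR^3)}\le C(A+\|\tilde f\|_{\CL(\BR^3)})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:forces}]
For (1) take $U=0$ and $P=0$. In the other cases we normalize the norms on the
right-hand side to be at most $1$ and verify the hypothesis of Lemma \ref{lem:pot}.

(2) Let $\tilde f$ be the zero extension of $f$. We have
\[
\int_{\BR^3}(s+|x-y|^2)^{-(3+j)/2}\bigl(1+|y-\xi(t-s)|\bigr)^{-4}\dd y
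\le C(1+s^{-1/2})\rho^{-3-j}.
\]
Indeed, the set where $s+|x-y|^2\ge\rho^2/16$ contributes at most $C\rho^{-3-j}$. On its
complement $1+|y-\xi(t-s)|\ge\rho/2$, so the contribution is at most
$C\rho^{-4}\rho^{1-j}\int(s+|y|^2)^{-2}\dd y=C\rho^{-3-j}s^{-1/2}$. By \eqref{oseen} and
Lemma \ref{lem:W}\,(2), integration in $s$ gives $|\nabla^jU|\le CW_j$.

(3) Let $\tilde F=(1-\chi)F$ and $\tilde f=\dv\tilde F$. Fix $x$ and set $R=1+|x|$.
Choose a cut-off $\theta$ supported in $B_{R/2}$ with $\theta=1$ on $B_{R/4}$ and
$|\nabla\theta|\le C/R$, and write
\[
\nabla^jK*\tilde f=(\theta\nabla^jK)*\tilde f+\nabla\bigl((1-\theta)\nabla^jK\bigr)*\tilde F .
\]
Since $\int_0^\infty|\nabla^kK(y,s)|\dd s\le C|y|^{-1-k}$, we obtain
\[
|\nabla^jU(x,t)|\le\frac C{R^3}\int_{|y|<R/2}\frac{\mathrm dy}{|y|^{1+j}}
+C\int_{|y|>R/4}\frac{\mathrm dy}{|y|^{2+j}\langle x-y\rangle^2}\le CR^{-1-j}.
\]

(4) Let $\tilde F=(1-\chi)F$, $\tilde f=(1-\chi)f=\dv\tilde F+F\nabla\chi$ and
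$s_n=n\CT$. Let $g$ be a $\CT$-periodic function of time with mean zero. On each
interval $(s_l,s_{l+1})$, $l\ge1$, we may subtract from the kernel its value at $s_l$.
For $i=0,1$ this gives
\begin{align*}
\Bigl|\int_0^{s_n}\nabla^iK(y,s)g(t-s)\dd s\Bigr|
&\le C_\CT\Bigl(\|\nabla^iK(y,\cdot)\|_{\rL_{p'}(0,\CT)}
+\int_\CT^\infty|\pd_s\nabla^iK(y,s)|\dd s\Bigr)\|g\|_{\rL_p(0,\CT)}\\
&\le C_\CT\,k_i(y)\|g\|_{\rL_p(0,\CT)},
\end{align*}
where $k_i(y)=\min\{|y|^{-1-i-2/p},|y|^{-3-i}\}$. The same argument shows that the
integrals converge as $n\to\infty$. The kernels $k_i$ are locally integrable since
$p>2$. By dominated convergence $U^n\to U$, where
\[
|U|\le C_\CT\bigl(k_1*\langle\cdot\rangle^{-1}+k_0*1_{B_{2M}}\bigr)
\le C_\CT\langle x\rangle^{-1},\qquad
|\nabla U|\le C_\CT\,k_1*\langle\cdot\rangle^{-2}\le C_\CT\langle x\rangle^{-2}.
\qedhere
\]
\end{proof}

We now show that the convective term is an admissible force, whatever the path $\xi$.

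\begin{thm}\label{thm:bilinear}
For solenoidal $u_1,u_2\in\CX$ we have
$\|u_1\cdot\nabla u_2\|_\CY\le C\|u_1\|_\CX\|u_2\|_\CX$.
\end{thm}

\begin{proof}
Let $\|u_1\|_\CX=\|u_2\|_\CX=1$. Set $v=(1-\chi)u_2$, $w=(1-\chi)u_1$ and $F=v\otimes w$
on $\BR^3\times\BR$, so that $\dv F=u_1\cdot\nabla u_2$ for $d>2M$. Since $W_1\ge c$ for
$d\le3M$, Sobolev's inequality gives
\[
|v|,|w|\le W_0,\qquad |\nabla v|,|\nabla w|\le\gamma(t)W_1,\qquad
\sup_\tau\|\gamma\|_{\rL_p(\tau-1,\tau)}\le C,
\]
where $\gamma(t)=C(1+\|u_1(t)\|_{\rH^2_q}+\|u_2(t)\|_{\rH^2_q})\ge1$. Both
$u_1\cdot\nabla u_2$ and $\dv F$ have $\CL$ norm at most $C$. By Lemma \ref{lem:pot}, it
suffices to show that the space-time convolution $U=\nabla K*F$ converges absolutely and
boundedly, and that $|\nabla^jU|\le CW_j$.

Take a smooth dyadic partition of unity $(\theta_r)$, $r\in\{1,2,4,\dots\}$, on
$\BR^3\times[0,\infty)$ such that $|\nabla^k\theta_r|\le C_kr^{-k}$, and such that
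$\theta_r$ is supported in $\{s+|y|^2<r^2\}$ and, if $r\ge2$, in $\{s+|y|^2\ge r^2/8\}$.
Set $K^r=\theta_rK$ and $U_r=\nabla K^r*F$, and fix $(x,t)$.

\emph{Step 1: $r=1$.} We have $\|\nabla K^1(s)\|_{\rL_1}\le Cs^{-1/2}$ and
$\nabla U_1=\nabla K^1*\dv F$. Lemma \ref{lem:W} and $p>2$ give
\[
|U_1|\le CW_0^2\le CW_0,\qquad
|\nabla U_1|\le CW_0W_1\int_0^1s^{-1/2}\gamma(t-s)\dd s\le CW_1 .
\]

\emph{Step 2: $r\ge2$.} Let $B=B_r(x)$ and $J=(t-r^2,t)$, and set
\[
N_0(\tau)=\|W_0(\tau)\|_{\rL_2(B)},\qquad N_1(\tau)=\|W_1(\tau)\|_{\rL_{6/5}(B)} .
\]
Then $\|F(\tau)\|_{\rL_1(B)}\le N_0^2$. If $v_B,w_B$ denote the means over $B$, the
scale-invariant Sobolev-Poincar\'e inequality yields
\[
\|F-v_B\otimes w_B\|_{\rL_1(B)}
\le\|v-v_B\|_{\rL_2(B)}\|w\|_{\rL_2(B)}+\|v\|_{\rL_2(B)}\|w-w_B\|_{\rL_2(B)}
\le C\gamma N_0N_1 .
\]
The kernel $\nabla^{j+1}K^r(\cdot,s)$ has mean zero and is bounded by $Cr^{-4-j}$. Hence
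\begin{equation}\label{Ur}
|\nabla^jU_r(x,t)|\le Cr^{-4-j}\int_J\gamma N_0N_j\dd\tau\qquad(j=0,1).
\end{equation}
To estimate $N_j$, we define
\begin{gather*}
S_r=\{\sigma\in(t-2r^2,t)\mid|x-\xi(\sigma)|<2r\},\qquad
n(\tau)=\int_{S_r\cap(-\infty,\tau)}(1+\tau-\sigma)^{-3/4}\dd\sigma,\\
a_j(r)=\int_0^\infty\bigl(r^2+s+|x-\xi(t-s)|^2\bigr)^{-(3+j)/2}\dd s
\le\min\{W_j(x,t),2r^{-1-j}\}.
\end{gather*}
Let $(y,\tau)\in B\times J$ and $\sigma<\tau$. If $\sigma\notin S_r$, then
$\tau-\sigma+|y-\xi(\sigma)|^2\ge r^2$, and therefore
\[
r^2+t-\sigma+|x-\xi(\sigma)|^2\le6\bigl(\tau-\sigma+|y-\xi(\sigma)|^2\bigr).
\]
So these $\sigma$ contribute at most $Ca_j(r)$ to \eqref{Walt}. For $\sigma\in S_r$ we
use Minkowski's inequality and the fact that
$\|(1+s+|\cdot|^2)^{-3/2}\|_{\rL_2(\BR^3)}$ and
$\|(1+s+|\cdot|^2)^{-2}\|_{\rL_{6/5}(\BR^3)}$ are both multiples of $(1+s)^{-3/4}$. We
obtain
\[
N_j(\tau)\le C\bigl(n(\tau)+r^{3/2+j}a_j(r)\bigr).
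\]
Each of the two terms is at most $Cr^{1/2}$, so that
$N_0N_j\le C(r^{1/2}n+r^{3+j}a_0a_j)$. Splitting into unit intervals, we find
$\int_J\gamma\dd\tau\le Cr^2$ and
\[
\int_J\gamma n\dd\tau\le\int_{S_r}\int_0^{2r^2}\gamma(\sigma+s)(1+s)^{-3/4}\dd s\dd\sigma
\le Cr^{1/2}|S_r| .
\]
Thus \eqref{Ur} becomes
\[
|\nabla^jU_r(x,t)|\le C\bigl(r^{-3-j}|S_r|+r\,a_0(r)a_j(r)\bigr).
\]

\emph{Step 3: Summation.} If $t-s\in S_r$, then $\rho(x,t,s)^2\le7r^2$. Therefore
\[
\sum_rr^{-3-j}|S_r|\le\int_0^\infty\sum_{r\ge\rho/\sqrt7}r^{-3-j}\dd s\le CW_j(x,t).
\]
Set $\lambda=W_j(x,t)^{1/(1+j)}$. Then $a_j(r)\le2\min\{\lambda,1/r\}^{1+j}$, and
$a_0(r)\le C\min\{\lambda,1/r\}$, where we use Lemma \ref{lem:W}\,(3) if $j=1$. Hence
\[
\sum_rr\,a_0(r)a_j(r)\le C\sum_{r\le1/\lambda}r\lambda^{2+j}+C\sum_{r>1/\lambda}r^{-1-j}
\le C\lambda^{1+j}=CW_j(x,t).
\]
For $j=0$ no cancellation was used, so $|\nabla K|*|F|\le CW_0$. Consequently
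$U=\sum_rU_r$, and $|\nabla^jU|\le CW_j$ follows by dominated convergence.
\end{proof}

\subsection{The Stokes problem with a localized force}\label{sub:loc}

\begin{thm}\label{thm:loc}
Let $f\in\CL$ vanish for $d>2M$. Then \eqref{St} with $h=0$ has a unique solution
$u\in\CE$, and $\|u\|_\CX\le C\|f\|_\CL$.
\end{thm}

In the next two lemmas, $f$ is as in the theorem, $T<\infty$, and $u\in\CE_T$ is any
solution with $h=0$. We set
\[
m_0(t)=\|u(t)\|_{\rL_2(B_{3M}(\xi(t)))},\qquad m(t)=m_0(t)+\|f(t)\|_{\rL_2}.
\]
By \eqref{Pi}, the commutator of $\pd_t+\Delta$ and $\Pi$ is the purely spatial operator
\[
\Lambda_t\psi=\Pi_t(\xi'\cdot\nabla\psi)-\xi'\cdot\nabla\Pi_t\psi
+\Delta\Pi_t\psi-\Pi_t\Delta\psi .
\]
The field $\Lambda_t\psi$ vanishes for $d>2M$, and
$\|\Lambda_t\psi\|_{\rL_2}\le C\|\psi\|_{\rH^2_2(B_{2M}(\xi(t)))}$. For $\tau<t$ let
$z(x,t,\tau)$ be the vector with components
\[
z_i(x,t,\tau)=\bigl(f(\tau),(\rI-\Pi_\tau)K_i(x-\cdot,t-\tau)\bigr)
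-\bigl(u(\tau),\Lambda_\tau K_i(x-\cdot,t-\tau)\bigr).
\]
As a function of $(x,t)$, it is a solenoidal solution of the heat equation, since $K$ is
symmetric. We claim that
\begin{equation}\label{zbound}
|\nabla_x^jz(x,t,t-s)|\le C\rho(x,t,s)^{-3-j}m(t-s)\quad(j\le2)
\qquad\text{if $d(x,t)\ge3M$ or $s\ge1$}.
\end{equation}
Indeed, let $|y-\xi(t-s)|\le2M$. If $d\ge3M$ and $s\le1/2$, then $|x-y|\ge M/2$. So in
all the stated cases $s+|x-y|^2\ge1/4$, and hence $s+|x-y|^2\ge c\rho^2$. Now
\eqref{zbound} follows from \eqref{oseen}.

\begin{lem}\label{lem:rep}
For $t<T$ and $d(x,t)>3M$ we have
\begin{equation}\label{rep}
u_i(x,t)=\bigl(u(t),\Pi_tK_i(x-\cdot,0)\bigr)+\int_{-\infty}^tz_i(x,t,\tau)\dd\tau .
\end{equation}
In particular, for such $(x,t)$ and $j=0,1$,
\begin{equation}\label{far}
|\nabla^ju(x,t)|\le Cd^{-3-j}m_0(t)+C\int_0^\infty\rho^{-3-j}m(t-s)\dd s .
\end{equation}
\end{lem}

\begin{proof}
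Fix $t$ and a vector field $\varphi\in C_0^\infty(\{d(\cdot,t)>3M\})$. For $\tau\le t$ set
$\psi(\tau)=\e^{(t-\tau)\Delta}\BP\varphi$ and $\tilde\psi=\psi-\Pi\psi$. Then
$\tilde\psi(\tau)\in\rH^2_{q'}(\BR^3)$ is solenoidal and vanishes near the body, so that
$(\nabla\fp,\tilde\psi)=0$. Moreover, $\tilde\psi$ is Lipschitz in $\tau$ with values in
$\rL_{q'}$, and $(\pd_\tau+\Delta)\tilde\psi=-\Lambda_\tau\psi$. Hence
\[
\frac{\mathrm d}{\mathrm d\tau}(u,\tilde\psi)=(f,\tilde\psi)-(u,\Lambda_\tau\psi).
\]
As $\tau\to-\infty$ we have
$\|\tilde\psi(\tau)\|_{\rL_{q'}}\le C\|\psi(\tau)\|_{\rL_{q'}}\to0$, while $u(\tau)$ is
bounded in $\rL_q$. Since $u(t)$ is solenoidal in $\BR^3$, we also have
$(u(t),\psi(t))=(u(t),\varphi)$. Therefore
\[
(u(t),\varphi)=(u(t),\Pi_t\psi(t))
+\int_{-\infty}^t\bigl\{(f,\tilde\psi)-(u,\Lambda_\tau\psi)\bigr\}\dd\tau .
\]
On $B_{2M}(\xi(\tau))$ we insert
$\psi(y,\tau)=\sum_i\int K_i(x-y,t-\tau)\varphi_i(x)\dd x$, which also holds for $\tau=t$.
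Fubini's theorem applies by \eqref{zbound} and gives \eqref{rep}. Estimate \eqref{far}
follows from \eqref{oseen} and \eqref{zbound}.
\end{proof}

The next lemma is the step that replaces the smallness of the motion.

\begin{lem}\label{lem:key}
We have $\displaystyle\sup_{\tau<T}\int_{\tau-1}^\tau m(t)^2\dd t\le C\|f\|_{\CL_T}^2$.
\end{lem}

\begin{proof}
The left-hand side is finite since $u\in\CE_T$.

\emph{Step 1: Subtraction of the past.} Fix $\sigma<T$. For $x\in\BR^3$, $t\ge\sigma$ and
$r\ge0$ we set
\[
Z(x,t)=\int_{-\infty}^{\sigma-1}z(x,t,\tau)\dd\tau,\qquad
A_\sigma(r)=\int_1^\infty(r+s)^{-3/2}m(\sigma-s)\dd s .
\]
Then $\dv Z=0$ and $\pd_tZ=\Delta Z$. For $j\le2$, estimate \eqref{zbound} shows that
$|\nabla^jZ(x,t)|\le CA_\sigma(t-\sigma)$ and, since $q>3$, that $\nabla^jZ(t)$ is bounded
in $\rL_q(\BR^3)$. The field
\[
v=u-Z+\Pi Z
\]
is solenoidal and agrees with $u$ for $d<M$. On $(\sigma,T)$ it solves \eqref{St} with
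$h=0$, with the same pressure as $u$, and with the force $g=f+(\pd_t-\Delta)\Pi Z$. This
force vanishes for $d>2M$, and by \eqref{Pi}
\[
\|g(t)\|_{\rL_2}\le\|f(t)\|_{\rL_2}+CA_\sigma(t-\sigma).
\]
For $d>3M$, the field $v$ is given by the right-hand side of \eqref{rep} with the integral
restricted to $(\sigma-1,t)$. By \eqref{zbound}, $v=O(d^{-3})$ uniformly for
$t\in[\sigma,T)$. Thus $v\in\rL_\infty((\sigma,T),\rL_{q'})$, and Lemma \ref{lem:energy}
applies. At $t=\sigma$ we use the same formula for $d>3M$ and the definition of $v$ for
$d\le3M$. This gives
\[
\|v(\sigma)\|_{\rL_2}\le Cb(\sigma),\qquad
b(\sigma):=m_0(\sigma)+\int_0^1m(\sigma-s)\dd s+A_\sigma(0),
\]
with $C$ independent of $\sigma$ and $T$.

Sobolev's inequality $\|v\|_{\rL_6(\BR^3)}\le C\|\nabla v\|_{\rL_2}$ yields
\[
|(g,v)|\le C\|g\|_{\rL_2}\|\nabla v\|_{\rL_2},\qquad
m_0(t)\le C\bigl(\|\nabla v(t)\|_{\rL_2}+A_\sigma(t-\sigma)\bigr).
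\]
For $\sigma<\tau<T$ the energy equality therefore implies
\begin{equation}\label{en}
\int_\sigma^\tau m^2\dd t\le C\Bigl(b(\sigma)^2+\int_0^{\tau-\sigma}A_\sigma(r)^2\dd r
+\int_\sigma^\tau\|f\|_{\rL_2}^2\dd t\Bigr).
\end{equation}

\emph{Step 2: Averaging over $\sigma$.} For an integer $\ell\ge1$ let
\[
\mu^2=\sup_{\tau<T}\frac1\ell\int_{\tau-\ell}^\tau m^2\dd t<\infty .
\]
Fix $\tau<T$ and set $J=(\tau-2\ell,\tau-\ell)$. By Minkowski's inequality,
\[
\Bigl(\frac1\ell\int_JA_\sigma(r)^2\dd\sigma\Bigr)^{1/2}
\le\mu\int_1^\infty(r+s)^{-3/2}\dd s=\frac{2\mu}{\sqrt{1+r}},\qquad
\Bigl(\frac1\ell\int_Jb(\sigma)^2\dd\sigma\Bigr)^{1/2}\le4\mu .
\]
For $\sigma\in J$ we have $(\tau-\ell,\tau)\subset(\sigma,\tau)$ and $\tau-\sigma<2\ell$.
We average \eqref{en} over $\sigma\in J$ and then take the supremum over $\tau$. The
result is
\[
\ell\mu^2\le C_0\bigl(1+\log(1+2\ell)\bigr)\mu^2+C_0\,\ell\,\|f\|_{\CL_T}^2,
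\]
with $C_0$ independent of $\ell$. Choose $\ell$ such that
$C_0(1+\log(1+2\ell))\le\ell/2$. Then $\mu^2\le2C_0\|f\|_{\CL_T}^2$, and the lemma follows
from $\int_{\tau-1}^\tau m^2\dd t\le\ell\mu^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
Let $u\in\CE_T$ be a solution. We take the $\rL_q$ norm in $x$ and then the $\rL_p$ norm
in $t$ in \eqref{far}. Minkowski's inequality and Lemma \ref{lem:W}\,(1) give
\[
\|1_{\{d\ge3M\}}u\|_{\CL_T}\le C\sup_{\tau<T}\|m\|_{\rL_p(\tau-1,\tau)}
\le C\bigl(\|1_{\{d<3M\}}u\|_{\CL_T}+\|f\|_{\CL_T}\bigr).
\]
We insert this into \eqref{est:local} and apply Lemmas \ref{lem:ehrling} and
\ref{lem:key}. This yields
$\|u\|_{\CE_T}\le C\eta\|u\|_{\CE_T}+C_\eta\|f\|_{\CL_T}$, which is \eqref{apriori} for
small $\eta$. By Lemma \ref{lem:exist} there is a unique solution $u\in\CE$, and
$\|u\|_\CE\le C\|f\|_\CL$.

By \eqref{emb} we have $|u|+m_0\le C\|f\|_\CL$. This bounds $|u|/W_0$ for $d\le3M$. For
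$d>3M$ we split the integral in \eqref{far} into unit intervals and use Lemma
\ref{lem:key} and Lemma \ref{lem:W}\,(1),\,(2). We obtain
$|\nabla^ju|\le CW_j\|f\|_\CL$ for $j=0,1$.
\end{proof}

\subsection{Existence of bounded and periodic solutions}\label{sub:final}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Uniqueness follows from Theorem \ref{thm:loc}. To carry the flux of $h$, we set
\[
\alpha(t)=-(h(t),\nabla\chi(t)),\qquad \Theta=-\frac{\alpha(t)}{4\pi d},\qquad
V=\nabla\Theta .
\]
Then $\sup|\alpha|+\sup_\tau\|\alpha'\|_{\rL_p(\tau-1,\tau)}\le C\|h\|_\CE$. Since
$-(V,\nabla\chi)=\alpha$, the function $\nabla\chi\cdot(h-V)$ has mean zero. Let $(U,P)$
be as in \eqref{defY}, and define
\begin{align*}
u_1&=\chi h+(1-\chi)V-\BB[\nabla\chi\cdot(h-V)]+U-\Pi U,\\
\fp_1&=P-(1-\chi)\pd_t\Theta .
\end{align*}
Then $\dv u_1=0$, and $u_1=h$ on $\Gamma_t$. For $d\ge M$ we have
$|\nabla^jV|\le C|\alpha|d^{-2-j}$ and $|\pd_tV|\le C(|\alpha|+|\alpha'|)d^{-2}$. Hence
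Lemma \ref{lem:W}\,(1), \eqref{emb} and \eqref{Pi} give
\[
\|u_1\|_\CX+\|\nabla\fp_1\|_\CL
\le C\bigl(\|h\|_\CE+\|U\|_{\CX(\BR^3)}+\|\nabla P\|_{\CL(\BR^3)}\bigr).
\]
For $d>0$ we have $\Delta V=0$ and $\pd_tV=\nabla\pd_t\Theta$. The force
$f-(\pd_t-\Delta)u_1-\nabla\fp_1$ therefore vanishes for $d>2M$. Let $u_2$ be the
corresponding solution from Theorem \ref{thm:loc}. Then $u=u_1+u_2$ solves \eqref{St},
and the estimate follows by taking the infimum over $(U,P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For solenoidal $v\in\CX$ let $\Xi(v)$ be the solution to \eqref{St} with force
$f-v\cdot\nabla v$. By Theorems \ref{thm:lin} and \ref{thm:bilinear},
\[
\|\Xi(v)\|_\CX\le C(\delta+\|v\|_\CX^2),\qquad
\|\Xi(v)-\Xi(w)\|_\CX\le C(\|v\|_\CX+\|w\|_\CX)\|v-w\|_\CX .
\]
If $4C\varepsilon\le1$, then $\Xi$ is a contraction of the closed ball of radius
$\varepsilon$. Its fixed point is the only solution in this ball and satisfies
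$\|u\|_\CX\le2C\delta$. The equation then bounds $\nabla\fp$. For a periodic motion, $d$
and $W_j$ are invariant under $(x,t)\mapsto(Ox+a,t+\CT)$. If the data are periodic too,
then $O^\top u(Ox+a,t+\CT)$ is a solution with the same norm, so it equals $u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wake}]
Since $O$ is orthogonal, $a=\CT\zeta+(\rI-O)x_0$ for some $x_0$. The function
$\eta(t)=\xi(t)-x_0-t\zeta$ satisfies $\eta(t+\CT)=O\eta(t)$. It is thus bounded, and
$\beta<\infty$. Up to a factor $1+\beta$, the weight $\rho$ is therefore comparable to
$\rho_0$, where
\[
\rho_0^2=1+s+|y+s\zeta|^2=(\langle y\rangle-|\zeta|s)^2+s\,\fs(y).
\]
An elementary integration gives
$\int_0^\infty\rho_0^{-3}\dd s=2/(\langle y\rangle\fs(y))$, which bounds $W_0$. If
$|\zeta|s\le\langle y\rangle/2$, then $\rho_0\ge\langle y\rangle/2$. Otherwise
$\rho_0^2\ge\langle y\rangle\fs(y)/(2|\zeta|)$. Hence
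\[
\int_0^\infty\rho_0^{-4}\dd s\le\frac2{\langle y\rangle\fs(y)}
\Bigl(\frac2{\langle y\rangle}+\Bigl(\frac{2|\zeta|}{\langle y\rangle\fs(y)}\Bigr)^{1/2}\Bigr),
\]
which bounds $W_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:noslip}]
Let $\kappa\le1/2$. Choose $R$ such that $\Gamma\subset B_R$ and $\Psi_t=\id$ outside
$B_R$. Let $\vartheta$ be smooth with $\vartheta=1$ on $[0,R]$ and $\vartheta=0$ on
$[2R,\infty)$. Given $\tau$, write $Q(\tau)=\e^{S_0}$ with a skew-symmetric matrix $S_0$
of operator norm at most $\pi$. For $t\in[\tau,\tau+1]$ we have
$|Q(t)Q(\tau)^\top-\rI|\le1/2$. The principal logarithm $S(t)$ of $Q(t)Q(\tau)^\top$ is
therefore skew-symmetric, bounded and Lipschitz in $t$, with absolute constants. Set
\[
\Phi_t(y)=\xi(t)+\e^{\vartheta(|z|)S(t)}\,\e^{\vartheta(|z|)S_0}z,\qquad
z=\Psi_{\omega t}(y).
\]
The map applied to $z$ rotates each sphere about the origin, so it is a diffeomorphism
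whose inverse is obtained by transposing the rotations. We have $\Phi_t=X_t$ on $B_R$, so
that $\Phi_t(\Omega)=\Omega_t$, and $\Phi_t=\id+\xi(t)$ outside $B_{2R}$. Thus Definition
\ref{def:motion} holds with $M$ depending only on $\Omega$ and $\Psi$.

Next let $A=(\det\nabla X_t)^{-1}\nabla X_t$ and $k=A^{-1}\pd_tX_t$. Both $k$ and $\pd_tk$
are bounded by $C\kappa$ in $C^2(\overline{B_R})$. Let $w(t)$ be the steady Stokes flow in
$\Omega$ that vanishes at infinity and equals $k(t)$ on $\Gamma$. By
\cite[Chapter V]{Ga}, it depends linearly on $k(t)$ and satisfies
\[
\|w(t)\|_{\rH^2_q(\Omega)}+\sup_y\,\langle y\rangle^2|\nabla w(y,t)|
\le C\|k(t)\|_{C^2(\overline{B_R})}.
\]
By linearity, the same estimate holds for $\pd_tw$ and $\pd_tk$. Define $h$ by
$h\circ X_t=Aw$. By the Piola identity $h$ is solenoidal, and $h\circ X_t=\pd_tX_t$ on
$\Gamma$. Moreover,
\[
(\pd_th)\circ X_t=\pd_t(Aw)-\pd_tX_t\cdot(\nabla h)\circ X_t .
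\]
Here $|\pd_tX_t|\le C\kappa\langle y\rangle$, $A=Q(t)$ outside $B_R$, and
$\langle y\rangle\nabla w\in\rL_q(\Omega)$ because $q>3$. It follows that
$\|h\|_\CE\le C\kappa$, so Theorem \ref{thm:main} applies if $\kappa_0$ is small.

Finally, suppose that $\Psi_{\omega t}$, $Q^\top\xi'$ and $Q^\top Q'$ have period $\CT$.
Then $O=Q(t+\CT)Q(t)^\top$ and $a=\xi(t+\CT)-O\xi(t)$ do not depend on $t$, and
$X_{t+\CT}=OX_t+a$. Hence the motion and the boundary values are periodic, and the last
assertion follows from Theorem \ref{thm:main} and Corollary \ref{cor:wake}.
\end{proof}

\end{document}
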